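\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[$L^p$ improving for spherical maximal operators]
{$L^p$ improving for spherical maximal operators\\
on step two nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 22E25, 43A80}
\keywords{Spherical maximal operators, M\'etivier groups, groups of
Heisenberg type, $L^p$ improving estimates}

\begin{document}

\begin{abstract}
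Let $G\cong\R^d\times\R^m$ be a step two nilpotent group and let $M$ be the
maximal operator over horizontal spheres with radii in $[1,2]$. We study its
$L^p\to L^q$ bounds. On M\'etivier groups they turn out to depend on the least
dimension $k$ of a nonzero subspace invariant under the structure matrices.
We prove that the range found by Roos, Seeger and Srivastava is optimal if and
only if $k=m+1$; for groups of Heisenberg type this means $m=1,3$ or $7$.
When $d\ge 2k^2$ we find the optimal range, up to its boundary. We also find it
for every product of a M\'etivier group with a nontrivial abelian group, which
completes the case $m=1$, $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\R^d\times\R^m$, with $d\ge3$ and $m\ge1$, carry the product
\begin{equation}
(x,u)\cdot(y,v)=(x+y,\,u+v+[x,y]),\qquad [x,y]=(x\cdot J_1y,\dots,x\cdot J_my),
\end{equation}
where the $J_i$ are skew-symmetric $d\times d$ matrices. For $\tau\in\R^m$ put
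$J_\tau=\sum\tau_iJ_i$. We work under the following assumption.

\medskip
\noindent\textbf{Constant Kernel Hypothesis.}
The matrices $J_\tau$, $\tau\ne0$, all have the same kernel, and their rank
$\rho$ is positive.
\medskip

The case $\rho=d$ is that of the \emph{M\'etivier groups} \cite{Me}. These
include the groups of \emph{Heisenberg type} \cite{Ka}, where
$J_\tau^2=-|\tau|^2I$. If $\rho<d$, then $G$ is the product of a M\'etivier
group and $\R^{d-\rho}$. Every nonabelian group with $m=1$ satisfies the
hypothesis.

Our results involve the number
\begin{equation}
k=\min\{\dim V:\ \{0\}\ne V\subset\R^d \text{ is a subspace},\
J_iV\subset V\text{ for }i=1,\dots,m\}.
\end{equation}
Clearly $k=1$ if $\rho<d$. On a M\'etivier group $k$ is even, and $k\ge m+1$
because $x,J_1x,\dots,J_mx$ are linearly independent for $x\neq0$. On a group
of Heisenberg type $k$ is the dimension of an irreducible Clifford module.
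It equals $2,4,4,8,8,8,8,16$ for $m=1,\dots,8$, and it is multiplied by $16$
when $m$ increases by $8$ (see \cite{LM}).

Let $\mu$ be the normalized surface measure on $S^{d-1}$. For Schwartz
functions set
\begin{equation}
A_tf(x,u)=\int f\big((x,u)\cdot(-t\omega,0)\big)\,d\mu(\omega),\qquad
Mf=\sup_{1\le t\le2}|A_tf|.
\end{equation}
Let $\cT$ be the set of $(1/p,1/q)\in[0,1]^2$ for which
$\|Mf\|_q\le C\|f\|_p$. For $1\le j\le d$ let $\cQ(j)$ be the convex hull of
\begin{gather*}
Q_1=(0,0),\qquad Q_2=\Big(\frac{d-1}d,\frac{d-1}d\Big),\qquad
Q_3=\Big(\frac{d+m-1}{d+2m},\frac{m+1}{d+2m}\Big),\\
Q_4(j)=\frac{d+j-2}{(d+2m)(d+j-1)+j}\,\big(d+m,\ m+1\big).
\end{gather*}
Let $\cP$ be the closed triangle with vertices $(0,0)$, $(1,1)$ and
$\big(\frac{\rho+m}{\rho+2m},\frac m{\rho+2m}\big)$.

\begin{thm}\label{t1}
Let $G$ be a M\'etivier group.
\begin{enumerate}
\item[(a)] $\cT\subset\cQ(k)$.
\item[(b)] There is a point $Q\ne Q_3$ on the segment $Q_3Q_4(k)$ such that
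$\cT$ contains the interior of the convex hull of $Q_1,Q_2,Q_3,Q$.
\item[(c)] If $m\ge2$ and $d\ge2k^2$, then $\cT$ contains the interior of $\cQ(k)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t2}
If $\rho<d$, then $\cT$ is contained in $\cQ(1)\cap\cP$ and contains its interior.
\end{thm}

Roos, Seeger and Srivastava \cite{RSS} proved that on every M\'etivier group
with $d\ge4$ the set $\cT$ contains the interior of $\cQ(m+1)$. They showed
that this is optimal on the Heisenberg groups. For $m\ge2$ the optimality of
the edge $Q_3Q_4(m+1)$ was left open. If $k>m+1$, the point $Q$ in
Theorem~\ref{t1}(b) lies outside $\cQ(m+1)$, so we have the following answer.

\begin{cor}
On a M\'etivier group with $d\ge4$, the closure of $\cT$ equals $\cQ(m+1)$ if
and only if $k=m+1$. For groups of Heisenberg type this holds if and only if
$m\in\{1,3,7\}$.
\end{cor}

\noindent\emph{Remarks.}
(i) The averages $A_t$ were introduced by Nevo and Thangavelu \cite{NeT}. The
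operator $\sup_{t>0}|A_tf|$ is bounded on $L^p$ exactly for $p>d/(d-1)$. This
is due to M\"uller and Seeger \cite{MS} on M\'etivier groups, independently to
Narayanan and Thangavelu \cite{NaT} on Heisenberg groups, and to Ryu and Seeger
\cite{RS} on all step two groups. For tilted spheres see \cite{ACPS,Ry}.

(ii) In $\R^d$, $L^p$ improving estimates go back to Schlag \cite{Sc} and to
Schlag and Sogge \cite{SS}; for the last endpoint see \cite{LZ}. Their
quadrilateral is $\cQ(1)$ with $m=0$. The first estimates on Heisenberg groups
are in \cite{BHRT}. There and in \cite{RSS} they lead to sparse bounds.

(iii) For each $m$, Theorem~\ref{t1} and \cite{RSS} determine the closure of
$\cT$ for all but finitely many groups of Heisenberg type. For example, if
$m=2$ and $d\ge32$, the fourth vertex is
$\frac{d+2}{d^2+7d+16}(d+2,3)$.

(iv) Ryu and Seeger \cite{RS} asked for $L^p$ improving estimates without the
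M\'etivier condition, with $m=1$ as a model case. Theorem~\ref{t2} settles that
case up to the boundary. (If $m=1$ and $\rho=d$, then $k=2$ and the Corollary
applies.)

(v) The idea we take from \cite{MS} is to decompose separately in the frequency
$\sigma$ dual to the radial equation and in the central frequency $\tau$. Since
the horizontal layer is dilation invariant, the supremum in $t$ costs only a
power of $|\sigma|$, even near the fold, where $|\tau|\gg|\sigma|$. Moreover,
$\sigma I-J_\tau$ is invertible for $\sigma\ne0$. For Theorem~\ref{t2} we
combine this with the dyadic $TT^*$ argument of Tomas \cite{To}. For
Theorem~\ref{t1} we use a new iteration, which refines sets in the manner of
Christ \cite{Ch}. If the input set is thin in one direction, the $L^2$ estimate
forces the output set to be long in a related direction $e$. The incidence
relation then forces the input set to be thin in the directions
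$e,J_1e,\dots,J_me$. This produces new directions until an invariant subspace
is reached.

(vi) We do not treat boundary points. For M\'etivier groups with $k>m+1$ and
$d<2k^2$, we prove that the edge $Q_3Q_4(k)$ is attained only near $Q_3$. We
expect the conclusion of Theorem~\ref{t1}(c) to hold for these groups too.

\medskip
\noindent\emph{Notation.} Constants implicit in $\lesssim$, $\gtrsim$ and
$\approx$ may depend on $G$, on the exponents, and on a parameter $\eps>0$.
The average over $g\in F$ is denoted by $\E_{g\in F}$.

\section{Preliminary decompositions}

We use the coordinates $a=1-1/p$, $b=1/q$ and the functions
\begin{align*}
\gamma_j&=1+m(1-a-b)-\tfrac{d+j}2\,a-\tfrac{d-j}2\,b,\qquad 1\le j\le d,\\
\gamma_F&=1+m(1-a-b)-a-db,\\
\gamma_P&=m(1-a-b)-\rho\min\{a,b\}.
\end{align*}
Then
\begin{equation}\label{regions}
\cQ(j)=\{a+b\le1,\ \gamma_d\le0,\ \gamma_j\le0,\ \gamma_F\le0\},\qquad
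\cP=\{a+b\le1,\ \gamma_P\le0\}.
\end{equation}
We have $\gamma_d=\gamma_j=0$ at $Q_3$ and $\gamma_j=\gamma_F=0$ at $Q_4(j)$.
If $\rho=d$ then $\cQ(j)\subset\cP$. The necessity of these conditions is shown
in \S6.

For $g=(x,u)$, $h=(y,v)$ and $1/2\le r\le2$ put
\[
\Phi(g,h,r)=\tfrac12|x-y|^2-r,\qquad \Theta(g,h)=u-v+[x,y].
\]
Both functions are unchanged if $g$ and $h$ are multiplied on the left by the
same element. The kernel of $A_t$ is $c\,t^{2-d}\delta(\Phi)\delta(\Theta)$,
with $r=t^2/2$.

Let $\zeta\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$. Set
$\beta(\sigma)=\zeta(\sigma)-\zeta(2\sigma)$, $\chi_1(\tau)=\zeta(|\tau|)$, and
$\chi_D(\tau)=\beta(|\tau|)$ for $D\ge2$. From now on $\la\ge2$ and $D\ge1$ are
powers of $2$, and
\[
T=\la D .
\]
Define Schwartz functions on $\R^{1+m}$ by
\begin{equation}\label{Psi}
\Psi_D(\xi_0,\xi')=(2\pi)^{-m-1}\iint\beta(\sigma)\chi_D(\tau)
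e^{i(\sigma\xi_0+\tau\cdot\xi')}\,d\sigma\,d\tau ;
\end{equation}
there are only two different ones. Let
\begin{align*}
M_{\la,D}f(g)&=\sup_{1/2\le r\le2}\Big|\la T^m\int
\Psi_D\big(\la\Phi(g,h,r),T\Theta(g,h)\big)f(h)\,dh\Big|,\\
Pf(x,u)&=\int(1+|x-y|^2)^{-2d}f(y,u+[x,y])\,dy .
\end{align*}
Insert $1=\zeta(\sigma)+\sum_{\la,D}\beta(\sigma/\la)\chi_D(\tau/T)$ in the
Fourier integral for $\delta(\Phi)\delta(\Theta)$. Since
$|\check\zeta(\Phi)|\lesssim(1+|x-y|^2)^{-2d}$, we obtain
\begin{equation}\label{sum}
Mf\lesssim P|f|+\sum_{\la,D}M_{\la,D}f .
\end{equation}

The following estimates are proved in \S3.

\begin{prop}\label{p1}
{\rm(i)} The $L^p\to L^q$ norm of $M_{\la,D}$ is
$O(\la)$, $O(1)$, $O(\la T^m)$, $O(\la^{1-d/2}D^{-\rho/2})$ for
$(p,q)=(1,1)$, $(\infty,\infty)$, $(1,\infty)$, $(2,2)$, respectively.

{\rm(ii)} For $p=2$ and $q=q_0=\frac{2(d+1)}{d-1}$ it is
$O(\la^{\gamma_F}D^{\gamma_P}\log\la)$.

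{\rm(iii)} $P$ maps $L^p$ to $L^q$ whenever $(1/p,1/q)$ is in the interior of $\cP$.
\end{prop}

Interpolating the bounds at $(1,1)$, $(2,2)$ and $(1,\infty)$ gives
\begin{equation}\label{half}
\|M_{\la,D}\|_{p\to q}\lesssim\la^{\gamma_d}D^{\gamma_P}
\qquad\text{if } a\le b,\ a+b\le1 .
\end{equation}

The main estimate is proved in \S4 and \S5. Put
\begin{equation}\label{nGamma}
n=\max\Big\{\frac{d+k-2}2,\ \binom k2\Big\},\qquad
\Gamma=5n+\frac{k^3-k}3+2k+1 .
\end{equation}

\begin{prop}\label{p2}
Let $G$ be a M\'etivier group. Suppose that $0<b\le a$, $a+b\le1$ and
\begin{equation}\label{cond}
\Gamma(a-b)<1-2b,\qquad n(a-b)\le b,\qquad \gamma_P+\tbinom k2(a-b)\le0 .
\end{equation}
Then for $\eps>0$, sets $E,F$ of finite measure, and $|f|\le\one_E$,
\[
\int_FM_{\la,D}f\lesssim\la^{\gamma_k+\eps}|E|^{1/p}|F|^{1-1/q}.
\]
\end{prop}

\begin{proof}[Proof of the estimates in Theorem~\ref{t2}]
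Let $(1/p,1/q)$ be interior to $\cQ(1)\cap\cP$. By \eqref{sum} and
Proposition~\ref{p1}(iii), it suffices to bound $M_{\la,D}$ by
$\la^{-c}D^{\gamma_P}$ with $c>0$. For $a\le b$ this is \eqref{half}.

In the $(1/p,1/q)$ plane, the region $b\le a$, $a+b\le1$ is the triangle with
vertices $O=(0,0)$, $I=(1,0)$, $H=(\frac12,\frac12)$. The point
$R=(\frac12,\frac1{q_0})$ divides it into three triangles. At $R$ we have
\[
\gamma_1=\gamma_F=\frac{2m+2d+1-d^2}{2(d+1)}\le0,
\]
because $m\le\rho-1\le d-2$ and $d\ge3$. On each of the three triangles,
interpolation gives a bound $\la^{\gamma+\eps}D^{\gamma_P}$ with $\gamma$
affine. On $IHR$ we get $\gamma=\gamma_1$, and on $OIR$ we get
$\gamma=\gamma_F$. On $OHR$ the exponent $\gamma$ is nonpositive at $O$ and $R$
and negative at $H$. Hence it is negative off the side $OR$, and on that side it
equals $\gamma_F$. In every case $\gamma<0$ at our point.
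\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}\,{\rm(b), (c)}]
Suppose that \eqref{cond} holds at a point $Q$ of the segment $Q_3Q_4(k)$. Then
$M_{\la,D}$ has restricted weak type bounds $O(\la^\eps)$ at $Q$, $O(1)$ at
$Q_1,Q_2,Q_3$, and $O(\la^{1-d/2}D^{-d/2})$ at $(\frac12,\frac12)$. An interior
point of the hull of $Q_1,Q_2,Q_3,Q$ is a convex combination of these five
points with positive weight on the last one. So near such a point we have
restricted weak type bounds $O((\la D)^{-c})$ with $c>0$. The Marcinkiewicz
theorem turns them into strong type bounds, which we sum in \eqref{sum}.

At $Q_3$ we have $0<a=b<1/2$ and $\gamma_P=-1$. Thus \eqref{cond} holds on the
segment near $Q_3$, which proves (b).

For (c) we check \eqref{cond} at $Q_4(k)$. Here $k\ge4$ and $n=(d+k-2)/2$.
With $\Delta=(d+2m)(d+k-1)+k$ we have
\[
b=\frac{(m+1)(d+k-2)}\Delta,\qquad a-b=\frac{2(m+1)}\Delta,\qquad
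\gamma_P=-\frac1p<-\frac{d^2}\Delta .
\]
The second condition is therefore an equality, and the third follows from
$k(k-1)(m+1)\le k^3\le d^2$. The first condition reads
\[
(m+1)\big(7d+11k-12+\tfrac23(k^3-k)\big)<\Delta .
\]
Since $\Delta>d^2+(2m+k-1)d$ and $m\le k-1$, it is enough that
$d(d-4k-3)\ge11k^2+\frac23k^4$. For $k\ge4$ and $d\ge2k^2$, the left side is at
least $\frac{13}8k^4$ and the right side is at most $\frac{65}{48}k^4$.
\end{proof}

\section{Oscillatory integral estimates}

In this section we prove Proposition~\ref{p1}.

\subsection*{Basic bounds}
The bounds for $(1,1)$, $(\infty,\infty)$ and $(1,\infty)$ follow from the rapid
decay of $\Psi_D$. For the first, use
$\sup_r|\Psi_D(\la\Phi,T\Theta)|\lesssim(1+|x-y|)^{-d-1}(1+T|\Theta|)^{-m-1}$.

Let $S_\sigma$ be the operator which, after a Fourier transform in the central
variable, acts for each $\tau$ by the kernel
\begin{equation}\label{S}
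\chi_D(\tau/T)\,e^{i\sigma|x-y|^2/2+ix\cdot J_\tau y}
=\chi_D(\tau/T)\,e^{i\sigma|x|^2/2}\,e^{-ix\cdot(\sigma I-J_\tau)y}\,
e^{i\sigma|y|^2/2}.
\end{equation}
Then
\begin{equation}\label{MS}
M_{\la,D}f=\sup_r\Big|\frac1{2\pi}\int\beta(\sigma/\la)e^{-i\sigma r}
S_\sigma f\,d\sigma\Big| .
\end{equation}
The eigenvalues of $J_\tau$ are imaginary, and $\rho$ of them have modulus
$\approx|\tau|$. Hence $|\det(\sigma I-J_\tau)|\gtrsim\la^dD^\rho$ if
$|\sigma|\approx\la$ and $\chi_D(\tau/T)\ne0$. By Plancherel's theorem,
\begin{equation}\label{S2}
\|S_\sigma\|_{2\to2}\lesssim(\la^dD^\rho)^{-1/2},\qquad|\sigma|\approx\la .
\end{equation}
The triangle inequality in \eqref{MS} now gives the $(2,2)$ bound, and (i) is
proved.

For (iii) write $P=\sum_DP_D$, using the multipliers $\chi_D(\tau/D)$. The
operator $P_D$ is $O(1)$ on $L^1$ and on $L^\infty$, and $O(D^m)$ from $L^1$ to
$L^\infty$. The function $(1+|w|^2)^{-2d}e^{-i|w|^2/2}$ has $d$ derivatives in
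$L^2$, so its Fourier transform is integrable. Thus $P_D$ is an absolutely
convergent superposition of operators \eqref{S} with $\sigma=1$ and $T=D$,
conjugated by modulations in $x$. It follows that
$\|P_D\|_{2\to2}\lesssim D^{-\rho/2}$. Interpolation gives
$\|P_D\|_{p\to q}\lesssim D^{\gamma_P}$ for $p\le q$, and (iii) follows.

\subsection*{The $L^2\to L^{q_0}$ estimate}
We treat the part $\beta_+=\beta\one_{(0,\infty)}$ of $\beta$; the other part is
handled in the same way. Replace the supremum in \eqref{MS} by evaluation at a
measurable function $r(g)$, and call the resulting linear operator $L$. Write
$\sigma=s+\eta/2$, $\sigma'=s-\eta/2$ in the double integral for $LL^*$.
Decompose $LL^*=\sum_\nu U_\nu$ by inserting $\zeta(\eta)$ for $\nu=1$ and
$\beta(\eta/\nu)$ for dyadic $2\le\nu\le4\la$. By \eqref{S2},
\begin{equation}\label{U2}
\|U_\nu\|_{2\to2}\lesssim\la\nu\,(\la^dD^\rho)^{-1}.
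\end{equation}
We claim that the kernel satisfies
\begin{equation}\label{Uinf}
|U_\nu(g,g')|\lesssim\la T^m\nu^{-(d-1)/2}.
\end{equation}

The kernel is an integral in $(\tau,s,\eta,y)$. Put $w=x-x'$ and
$y=\frac12(x+x')+z$. Up to terms independent of $(\eta,z)$, the phase is
\[
\eta\big(\tfrac12|z|^2-\mathsf R\big)-z\cdot Z,\qquad
\mathsf R=\frac{r(g)+r(g')}2-\frac{|w|^2}8,\qquad Z=(sI+J_\tau)w .
\]
The pair $(s,\tau)$ ranges over a set of measure $O(\la T^m)$. So it suffices to
bound the $(\eta,z)$ integral by $\nu^{-(d-1)/2}$. Its amplitude depends only on
$\eta$, and is a bump function adapted to the scale $\nu$.

If $\nu=1$, the $\eta$ integral decays rapidly in $\frac12|z|^2-\mathsf R$.
Since $\mathsf R\le2$, the $z$ integral is $O(1)$.

If $\nu\ge2$, the $z$ integral is Gaussian. It leaves an integral over
$\nu/2\le|\eta|\le2\nu$ with phase
\[
\psi(\eta)=-\eta\mathsf R-\frac{|Z|^2}{2\eta}
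\]
and an amplitude whose supremum and total variation are $O(\nu^{-d/2})$. If
$|Z|\ge\nu/8$ then $|\psi''|\gtrsim1/\nu$, and van der Corput's lemma gives the
bound $\nu^{-(d-1)/2}$. Suppose that $|Z|<\nu/8$. Skew symmetry gives
$|Z|\ge s|w|\ge\la|w|/2$, so $|w|\le1$ and $\mathsf R\ge3/8$. Then $\psi'$ is
monotone on each half-line and $|\psi'|\ge1/4$, so the integral is
$O(\nu^{-d/2})$. This proves \eqref{Uinf}.

Interpolating \eqref{U2} and \eqref{Uinf}, we find that the powers of $\nu$
cancel at $q_0$:
\[
\|U_\nu\|_{q_0'\to q_0}\lesssim\la T^{m(1-2/q_0)}(\la^dD^\rho)^{-2/q_0}
=(\la^{\gamma_F}D^{\gamma_P})^2 .
\]
There are $O(\log\la)$ values of $\nu$, and (ii) follows. \qed

\section{Reduction to a bilinear incidence relation}

In this section and the next, $G$ is a M\'etivier group and $\la,D$ are fixed.
We also fix a measurable function $r:G\to[1/2,2]$, sets $E,F$ of finite positive
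measure, and functions with $|f|\le\one_E$, $|\varphi|\le\one_F$. Set
\begin{gather*}
\xi(g,h)=\big(\la\Phi(g,h,r(g)),\,T\Theta(g,h)\big),\qquad
\cK(g,h)=\Psi_D(\xi(g,h)),\\
\alpha=\big|\E_{g\in F}\E_{h\in E}\,\cK(g,h)\varphi(g)f(h)\big|,\qquad
\theta=\alpha^2T^{d+2m}|E||F| .
\end{gather*}
We may assume that $\alpha>0$. Since $\cK$ is bounded, $\alpha\lesssim1$. The
$(2,2)$ bound of Proposition~\ref{p1} says that $\theta\lesssim1$.

Fix a small $\eps>0$. We write $U\lessapprox V$, or $V\gtrapprox U$, if
$U\lesssim(\la/\alpha)^{C\eps}V$ with $C$ depending only on $G$.

\begin{prop}\label{p3}
With $n$ and $\Gamma$ as in \eqref{nGamma},
\[
T^m|E|\lessapprox\alpha^{-\Gamma}\,\theta^{-n}\,D^{\binom k2}\,\la^{-(d+k)/2}.
\]
\end{prop}

This implies Proposition~\ref{p2}. Indeed, eliminating $|F|$ by the definition
of $\theta$, we get
\begin{align*}
\frac{\alpha\la T^m|E||F|}{|E|^{1/p}|F|^{1-1/q}}
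&=\alpha^{1-2b}\,\theta^b\,\la\,T^{\gamma_P}\,(T^m|E|)^{a-b}\\
&\lessapprox\alpha^{1-2b-\Gamma(a-b)}\,\theta^{\,b-n(a-b)}\,\la^{\gamma_k}\,
D^{\gamma_P+\binom k2(a-b)} .
\end{align*}
By \eqref{cond} this is $O(\la^{\gamma_k+C\eps})$ for small $\eps$. For suitable
$r$ and $\varphi$, the numerator on the left is at least
$\frac12\int_FM_{\la,D}f$.

We now prepare the proof of Proposition~\ref{p3}.

\subsection*{Choice of base points}
Choose $A\ge1$ with $A\lesssim\alpha^{-\eps}$ so that
$|\Psi_D(\xi)|\le\alpha/100$ for $|\xi|>A$. Write $g\sim h$ if
$|\xi(g,h)|\le A$. Whenever an average of $|\cK|$ is at least $\alpha/16$, a
proportion $\gtrsim\alpha$ of the pairs in that average satisfy $g\sim h$.

The set $E_1$ of $h\in E$ with $|\E_{g\in F}\cK\varphi|\ge\alpha/2$ has measure
$\gtrsim\alpha|E|$. Each $h\in E_1$ is related to a proportion $\gtrsim\alpha$
of $F$. By Fubini's theorem there is $g_0\in F$ such that
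\[
E_2=\{h\in E_1:g_0\sim h\}\quad\text{satisfies}\quad|E_2|\gtrsim\alpha^2|E| .
\]
Choose a unimodular $f_2$ on $E_2$ with
$\E_{g\in F}\E_{h\in E_2}\cK\varphi f_2\ge\alpha/2$. The set $F_1$ of $g\in F$
with $|\E_{h\in E_2}\cK f_2|\ge\alpha/4$ has measure $\gtrsim\alpha|F|$. As
before, there is $h_0\in E_2$ such that
\[
F_2=\{g\in F_1:g\sim h_0\}\quad\text{satisfies}\quad|F_2|\gtrsim\alpha^2|F| .
\]
Choose a unimodular $\varphi_2$ on $F_2$ with
$\E_{g\in F_2}\E_{h\in E_2}\cK\varphi_2f_2\ge\alpha/4$. Let $E_3$ be the set of
$h\in E_2$ with $|\E_{g\in F_2}\cK\varphi_2|\ge\alpha/8$. Then
$|E_3|\gtrsim\alpha^3|E|$. Moreover, \emph{every} set $E'\subset E_3$ of positive
measure carries a unimodular function $f'$ with
\begin{equation}\label{hered}
\E_{g\in F_2}\big|\E_{h\in E'}\cK(g,h)f'(h)\big|\ge\alpha/8 .
\end{equation}

After a left translation we may assume that $h_0=(0,0)$. Let $g_0=(x_0,u_0)$.
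For $g=(x,u)\in F_2$ put $z=z(g)=x-x_0$. For $h=(y,v)\in E_2$ we have the
identity
\begin{equation}\label{bil}
\xi(g,h)=\xi(g,h_0)+\xi^*(h)+\big(-\la z\cdot y,\ T[z,y]\big),
\end{equation}
where
\[
\xi^*(h)=\xi(g_0,h)-\xi(g_0,h_0)
=\big(\la(\tfrac12|y|^2-x_0\cdot y),\ T([x_0,y]-v)\big).
\]
Here $|\xi(g,h_0)|\le A$ and $|\xi^*(h)|\le2A$. Since $T\ge\la$, it follows that
\begin{equation}\label{inc}
g\sim h\quad\Longrightarrow\quad|z\cdot y|\le4A/\la,\qquad|[z,y]|\le4A/\la .
\end{equation}

On $F_2$ we have $|u|\le A/T$, and on $E_2$ we have $|v-[x_0,y]|\le2A/T$. Hence
the image of normalized measure on $F_2$ under $g\mapsto z$ has a density
$\nu(z)\le1/X$. Likewise, the image of normalized measure on $E'\subset E_2$
under $h\mapsto y$ has density at most $1/Y(E')$. Here
\begin{equation}\label{XY}
X=c\,(T/A)^m|F_2|\gtrapprox\alpha^2T^m|F|,\qquad Y(E')=c\,(T/A)^m|E'| .
\end{equation}

\subsection*{The gain from curvature}
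The relations $g_0\sim h_0$ and $g_0\sim h$ give $|y|\lesssim A^{1/2}$ on $E_3$.
By dyadic pigeonholing there are $s\ge\la^{-1/2}$ and $E^1\subset E_3$, with
$|E^1|\gtrapprox\alpha^3|E|$, such that $y\in S$ for all $(y,v)\in E^1$. Here
$S$ is the set of $y$ with
\[
\big|\tfrac12|y|^2-x_0\cdot y\big|\le2A/\la,\qquad|y|\le s,
\]
and also $|y|\ge s/2$ if $s>\la^{-1/2}$. Put
\[
\kappa=(\la s^2)^{-1}\le1 .
\]

\begin{lem}\label{cone}
For every $y'\in\R^d$, the set of $\sigma$ with $1/2\le|\sigma|\le2$ and
$y'/\sigma\in S$ has measure $O(A\kappa)$. Consequently
$|S\cap Z|\lesssim A\kappa|Z|$ for every convex set $Z$ containing $0$.
\end{lem}

\begin{proof}
We may assume that $A\kappa\le10^{-3}$, so that $s>\la^{-1/2}$. If
$y'/\sigma\in S$, then $|y'|\ge s/4$ and
$|\frac12|y'|^2-\sigma x_0\cdot y'|\le8A\kappa s^2$. This forces
$|x_0\cdot y'|\gtrsim s^2$, and so confines $\sigma$ to an interval of length
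$O(A\kappa)$. For the second claim note that
$|S\cap Z|\le\int_1^2|\sigma(S\cap Z)|\,d\sigma$ and that
$\sigma(S\cap Z)\subset2Z$. Now apply Fubini's theorem and the first claim.
\end{proof}

Let $\Omega=\{|\tau|\le4\}$ if $D=1$, and $\Omega=\{1/4\le|\tau|\le4\}$ if
$D\ge2$. For $\tau\in\Omega$ the matrix $B_\tau=I-DJ_\tau$ satisfies
\begin{equation}\label{B}
\|B_\tau\|\lesssim D,\qquad|\det B_\tau|\gtrsim D^d .
\end{equation}

\begin{lem}\label{L2}
Let $E'\subset E^1$ have positive measure and let $|f'|\le1$. There are
functions $H_\tau(z,w)$ on $\R^d\times\R$ with $|H_\tau|\lesssim1$, and numbers
$w_\tau(g)\in[-5A,5A]$, such that
\begin{equation}\label{rep}
\E_{h\in E'}\cK(g,h)f'(h)=\int_\Omega H_\tau\big(z(g),w_\tau(g)\big)\,d\tau,
\qquad g\in F_2 .
\end{equation}
The function $H_\tau^*(z)=\sup_{|w|\le5A}|H_\tau(z,w)|$ satisfies
\begin{equation}\label{H1}
\int H^*_\tau(z)^2\,dz\lesssim\frac{A^2\kappa}{T^dY(E')} .
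\end{equation}
If $e$ is a unit vector and $\la|e\cdot B_\tau y|\le\Lambda$ for all
$(y,v)\in E'$, where $\Lambda>0$, then
\begin{equation}\label{H2}
\int_{e^\perp}\sup_{t\in\R}H^*_\tau(z+te)^2\,dz
\lesssim\Lambda\,\frac{A^2\kappa}{T^dY(E')} .
\end{equation}
\end{lem}

\begin{proof}
Replace $\tau$ by $\sigma\tau$ in \eqref{Psi} and use \eqref{bil}. This gives
\eqref{rep}, with $w_\tau(g)=(1,\tau)\cdot\xi(g,h_0)$ and
\[
H_\tau(z,w)=\E_{h\in E'}\int\frac{|\sigma|^m\beta(\sigma)\chi_D(\sigma\tau)}
{(2\pi)^{m+1}}\,e^{i\sigma(w+(1,\tau)\cdot\xi^*(h))}\,
e^{-i\la z\cdot B_\tau(\sigma y)}f'(h)\,d\sigma .
\]
Thus $H_\tau(z,w)$ is the Fourier transform, evaluated at $\la B_\tau^tz$, of a
measure obtained by pushing forward under $(\sigma,h)\mapsto\sigma y$. This
measure has total variation $O(1)$. By Lemma~\ref{cone} its density is
$O(A\kappa/Y(E'))$. So Plancherel's theorem and \eqref{B} give
\[
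\int|H_\tau(z,w)|^2\,dz\lesssim\frac{A\kappa}{T^dY(E')} .
\]
The same argument gives the same bound for $\partial_wH_\tau$. Under the last
hypothesis it also gives it for $\Lambda^{-1}(e\cdot\nabla_z)H_\tau$ and
$\Lambda^{-1}(e\cdot\nabla_z)\partial_wH_\tau$. Sobolev embedding in
$w\in[-5A,5A]$ yields \eqref{H1}. For \eqref{H2}, use in addition the inequality
$\sup|\psi|^2\le\Lambda\|\psi\|_2^2+\Lambda^{-1}\|\psi'\|_2^2$ on each line
parallel to $e$.
\end{proof}

Apply \eqref{hered}, \eqref{rep} and \eqref{H1} with $E'=E^1$. Since
$\nu\le1/X$, the Cauchy--Schwarz inequality gives
$\alpha^2T^dXY(E^1)\lessapprox\kappa$. By \eqref{XY} and the lower bound for
$|E^1|$, we conclude that
\begin{equation}\label{gain}
\alpha^5\,\theta/\kappa\lessapprox1 .
\end{equation}

\section{Restricted weak type estimates}

We now prove Proposition~\ref{p3}. The definition of $k$ enters only through the
next lemma.

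\begin{lem}\label{grow}
There is $c_0>0$ with the following property. Let $1\le j<k$, let
$V\subset\R^d$ be a subspace of dimension $j$, and let $e_1,\dots,e_j$ be
orthonormal vectors in $\R^d$. Then for some $i$, one of the vectors
$e_i,J_1e_i,\dots,J_me_i$ has distance at least $c_0$ from $V$.
\end{lem}

\begin{proof}
Otherwise, by compactness, there are $V$ and $e_1,\dots,e_j$ for which all these
vectors lie in $V$. Then the $e_i$ span $V$, and $V$ is an invariant subspace of
dimension less than $k$. This is a contradiction.
\end{proof}

Let $\pi_V$ denote the orthogonal projection onto $V$. Define
\begin{equation}\label{widths}
W_1=s^2,\qquad W_{j+1}=\frac{D\kappa}{\alpha^{2j+5}\,\theta}\,W_j .
\end{equation}
By \eqref{gain} we have $W_j\lessapprox W_{j+1}$.

\begin{lem}\label{flag}
There are subspaces $V_1\subset\dots\subset V_k$ with $\dim V_j=j$, and sets
$E^1\supset\dots\supset E^k$, such that
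\[
|E^j|\gtrapprox\alpha^{2j+1}|E|\qquad\text{and}\qquad
|\pi_{V_j}y|\lessapprox W_j\quad\text{for all }(y,v)\in E^j .
\]
\end{lem}

\begin{proof}
We begin with $j=1$. If $A/\la\le1/4$, then $g_0\sim h_0$ implies
$|x_0|^2\ge1/2$. On $S$ we have $|x_0\cdot y|\lesssim As^2$, so we take
$V_1=\R x_0$. If $A/\la>1/4$, then $s\ge\la^{-1/2}\gtrsim A^{-1/2}$. Thus
$|y|\lesssim A^{1/2}s^2$, and any line will do.

Now let $j<k$, and suppose that $V_j$ and $E^j$ have been constructed. Choose
$W>0$ with $W\lessapprox W_j$ and $|\pi_{V_j}y|\le W$ on $E^j$. Let $f'$ be as in
\eqref{hered} for $E'=E^j$, and let $H_\tau$ be given by Lemma~\ref{L2}.

\smallskip
\noindent\emph{Step 1: a direction for each $\tau$.}
The space $(B_\tau^t)^{-1}V_j$ has dimension $j$. By the Gram--Schmidt process it
has an orthonormal basis depending continuously on $\tau$. Let $e_\tau$ be the
first vector of this basis which satisfies the conclusion of Lemma~\ref{grow}
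for $V=V_j$. It depends measurably on $\tau$. Since $B_\tau^te_\tau\in V_j$ and
$|B_\tau^te_\tau|\lesssim D$, we may use \eqref{H2} with $e=e_\tau$ and
$\Lambda=C\la DW$.

\smallskip
\noindent\emph{Step 2: light lines contribute little.}
Put
\[
L=c\,\frac{\alpha^2\,T^dX\,Y(E^j)}{A^2\kappa\,\Lambda},
\]
with a small constant $c>0$. By \eqref{XY} and the induction hypothesis,
\begin{equation}\label{L}
L\gtrapprox\frac{\alpha^{2j+3}\,\theta}{\la D\kappa\,W_j}.
\end{equation}
Call $z$ \emph{$\tau$-heavy} if $\int\nu(z+te_\tau)\,dt\ge L/X$, and
\emph{$\tau$-light} otherwise. By \eqref{H2},
\[
\int_{\tau\text{-light}}H_\tau^*(z)^2\,\nu(z)\,dz
\le\frac LX\int_{e_\tau^\perp}\sup_tH_\tau^*(z+te_\tau)^2\,dz
\lesssim c\,\alpha^2 .
\]
If $c$ is small enough, the Cauchy--Schwarz inequality gives
\begin{equation}\label{light}
\int_\Omega\int_{\tau\text{-light}}H_\tau^*(z)\,\nu(z)\,dz\,d\tau\le\alpha/32 .
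\end{equation}

\smallskip
\noindent\emph{Step 3: choice of $\tau$.}
For $g\in F_2$ let $N(g)$ be the measure of the set of $\tau\in\Omega$ for which
$z(g)$ is $\tau$-heavy. Let $F_*=\{g\in F_2:N(g)\ge c_1\alpha\}$, where $c_1>0$
is a constant with $c_1\sup|H_\tau|\le1/32$. By \eqref{rep} and \eqref{light},
the points of $F_2\setminus F_*$ contribute at most $\alpha/16$ to the left side
of \eqref{hered}. So $F_*$ contributes at least $\alpha/16$. Therefore a
proportion $\gtrsim\alpha$ of the pairs $(g,h)\in F_2\times E^j$ satisfy
$g\in F_*$ and $g\sim h$. Integrating $N(g)$ over these pairs and using Fubini's
theorem, we find $\tau\in\Omega$ such that
\begin{equation}\label{many}
\E_{h\in E^j}\,\E_{g\in F_2}\,
\one\{z(g)\text{ is $\tau$-heavy and }g\sim h\}\ge c_2\alpha^2 ,
\end{equation}
with a constant $c_2>0$. Fix this $\tau$ and write $e=e_\tau$.

\smallskip
\noindent\emph{Step 4: heavy lines give new thin directions.}
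Let $\ell(y)=\max\{|e\cdot y|,|[e,y]|\}$. Fix $h=(y,v)\in E^j$ with $\ell(y)>0$.
On a line parallel to $e$, the points $z$ satisfying the two inequalities in
\eqref{inc} lie in an interval of length at most $8A/(\la\ell(y))$. The heavy
lines meet $e^\perp$ in a set of measure at most $X/L$, because $\int\nu=1$.
Since $\nu\le1/X$, the inner average in \eqref{many} is at most
$8A/(\la L\ell(y))$. Put
\[
W'=\frac{16A}{c_2\alpha^2\la L},\qquad
E^{j+1}=\{(y,v)\in E^j:\ell(y)\le W'\}.
\]
The points of $E^j\setminus E^{j+1}$ contribute at most $c_2\alpha^2/2$ to
\eqref{many}. Hence $|E^{j+1}|\gtrsim\alpha^2|E^j|$. By \eqref{L} and
\eqref{widths} we have $W'\lessapprox W_{j+1}$.

By Step 1, some $e'\in\{e,J_1e,\dots,J_me\}$ has distance at least $c_0$ from
$V_j$. On $E^{j+1}$ we have $|e'\cdot y|\le\ell(y)\le W'$. Set
$V_{j+1}=V_j+\R e'$. Then
$|\pi_{V_{j+1}}y|\lesssim W+W'\lessapprox W_{j+1}$ on $E^{j+1}$, which completes
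the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p3}]
Use an orthonormal basis adapted to the flag $V_1\subset\dots\subset V_k$. For
$(y,v)\in E^k$, the point $y$ lies in $S\cap Z$, where $Z$ is a box centered at
$0$ with $|Z|\lessapprox s^{d-k}W_1\cdots W_k$. For each $y$, the point $v$ lies
in a ball of radius $2A/T$. So Lemmas~\ref{cone} and~\ref{flag} give
\[
\alpha^{2k+1}T^m|E|\lessapprox\kappa\,s^{d-k}\,W_1\cdots W_k .
\]
By \eqref{widths}, $W_j=s^2(D\kappa/\theta)^{j-1}\alpha^{-(j-1)(j+5)}$, and
$\sum_{j=1}^k(j-1)(j+5)=5\binom k2+\frac{k^3-k}3$. Since $s^2=(\la\kappa)^{-1}$
and $\kappa\le1$, we also have
\[
\kappa\,s^{d+k}=\la^{-(d+k)/2}\kappa^{-(d+k-2)/2}\le\la^{-(d+k)/2}\kappa^{-n}.
\]
Combining these facts, we get
\[
T^m|E|\lessapprox\la^{-(d+k)/2}\,D^{\binom k2}\,\theta^{-n}\,
\Big(\frac{\alpha^5\theta}\kappa\Big)^{n-\binom k2}\,
\alpha^{-5n-\frac{k^3-k}3-2k-1}.
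\]
The factor in parentheses is $\lessapprox1$ by \eqref{gain}, and its exponent is
nonnegative. This proves the proposition.
\end{proof}

\section{Appendix}

We show that the conditions in \eqref{regions} are necessary. This gives
Theorem~\ref{t1}(a) and the remaining half of Theorem~\ref{t2}. Examples (1) and
(2) are those of \cite{RSS}, and (3) extends the Knapp type examples of
\cite{SS,RSS}.

Suppose that $M$ maps $L^p$ to $L^q$. Testing on large homogeneous balls gives
$p\le q$. Let $\delta$ be small and let $\mathsf X,\mathsf Y\subset\R^d$ satisfy
$|[x,y]|\le C\delta$ on $\mathsf X\times\mathsf Y$. Suppose that each
$x\in\mathsf X$ is the center of a sphere, with radius in $[1,2]$, which meets
$\mathsf Y$ in surface measure $\gtrsim\delta^\eta$. Let $f$ be a smooth majorant
of the indicator function of $\mathsf Y\times\{|v|\le2C\delta\}$. Then
$Mf\gtrsim\delta^\eta$ on $\mathsf X\times\{|u|\le C\delta\}$, and therefore
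\begin{equation}\label{test}
\delta^\eta(\delta^m|\mathsf X|)^{1/q}\lesssim(\delta^m|\mathsf Y|)^{1/p}.
\end{equation}
We let $\delta\to0$ in four examples.

\smallskip
(1) Take $\mathsf X=\{1\le|x|\le2\}$, $\mathsf Y=\{|y|\le\delta\}$ and
$\eta=d-1$. This gives $\gamma_d\le0$.

\smallskip
(2) Take $\mathsf X=\{|x|\le\delta\}$, $\mathsf Y=\{||y|-1|\le\delta\}$ and
$\eta=0$. This gives $\gamma_F\le0$.

\smallskip
(3) Let $V$ be an invariant subspace of dimension $k$. By skew symmetry
$[V,V^\perp]=0$. Take
\[
\mathsf X=\{1\le|\pi_Vx|\le\tfrac32,\ |\pi_{V^\perp}x|\le\delta^{1/2}\},\qquad
\mathsf Y=\{|\pi_Vy|\le\delta,\ |\pi_{V^\perp}y|\le\delta^{1/2}\}.
\]
Then $[x,y]=O(\delta)$. The sphere of radius $|x|$ about $x$ has the equation
$2x\cdot y=|y|^2$. Prescribe $\pi_{V^\perp}y$ of size at most $c\delta^{1/2}$,
and the component of $\pi_Vy$ orthogonal to $\pi_Vx$ of size at most $c\delta$.
The equation then has a solution whose remaining coordinate is $O(c\delta)$.
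Hence we may take $\eta=k-1+\frac{d-k}2$. Since
$|\mathsf X|\approx\delta^{(d-k)/2}$ and $|\mathsf Y|\approx\delta^{(d+k)/2}$,
inequality \eqref{test} gives $\gamma_k\le0$.

\smallskip
(4) Let $\rho<d$. Write $x=(x',x'')$, with $x''$ in the common kernel of the
$J_\tau$ and $x'$ in its orthogonal complement. Use spheres of radius $1$. The
choice
\[
\mathsf X=\{|x'|\le\delta,\ |x''|\le1\},\qquad\mathsf Y=\{|y|\le3\},\qquad\eta=0
\]
gives $m(1-a-b)\le\rho b$. The choice
\[
\mathsf X=\{|x|\le\tfrac12\},\qquad
\mathsf Y=\{|y'|\le\delta,\ |y''|\le3\},\qquad\eta=\rho
\]
gives $m(1-a-b)\le\rho a$. Together these say that $\gamma_P\le0$. \qed

\end{document}
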